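\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\CR{\mathcal{R}}
\newcommand\CM{\mathcal{M}}
\newcommand\CY{\mathcal{Y}}
\newcommand\CZ{\mathcal{Z}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\IP{\mathrm{IP}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Rigidity and large intersections along $\IP$ sets]{Rigidity and the syndeticity of large intersections along $\IP$ sets}
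\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\IP$ sets in which the differences of three and four term progressions with optimally large intersections are always syndetic. This happens exactly when no nontrivial weakly mixing system is rigid along the $\IP$. The condition holds for every sequence of generators with countable spectrum and for every sequence with bounded ratios. The result strengthens a theorem of Kra and Shalom, who obtained positive density for generators with rational spectrum, and answers two of their questions.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Large intersections along an $\IP$}
Furstenberg's multiple recurrence theorem~\cite{F77} has been refined in two directions that concern us here. Furstenberg and Katznelson~\cite{FK85} showed that the common difference of the progression can be taken in any prescribed $\IP$, that is, among the sums
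\[
n_F=\sum_{j\in F}n_j,\qquad F\subseteq\N\text{ finite},
\]
of a sequence $(n_j)_{j\in\N}$ of natural numbers. Bergelson, Host, and Kra~\cite{BHK} showed that for progressions of length three and four, a syndetic set of differences gives essentially as many progressions as a random set would have (see also~\cite{Fr}).

The two refinements cannot be combined for every $\IP$~\cite[Appendix~B]{KS}. Kra and Shalom~\cite[Theorem~1.1]{KS} combined them for sequences whose \emph{spectrum}
\[
\Big\{\theta\in\T:\sum_{j}\|n_j\theta\|^2<\infty\Big\}
\]
is rational, where $\T=\R/\Z$ and $\|\cdot\|$ is the distance to the nearest integer. Their theorem says that for coprime $\ell_1,\ell_2$, the differences with large intersections for the patterns $\{0,\ell_1,\ell_2\}$ and $\{0,\ell_1,\ell_2,\ell_1+\ell_2\}$ have positive lower density in the $\IP$. They asked~\cite[Section~1.2]{KS} whether finitely many translates of these sets of differences cover the $\IP$, and whether any $\IP$ without rational spectrum has large intersections. Since then, Holikov and Shalom~\cite{HS} have treated independent polynomials, again for rational spectrum and positive density, and Burgin, Fragkos, Lacey, Mena, and Reguera~\cite{BFLMR} have studied Szemer\'edi's theorem along integer Cantor sets. To our knowledge, both questions have remained open.

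We answer them by finding the exact condition on the generators. It is one that already appears in spectral theory~\cite{AHL,Gr}. A probability measure $\sigma$ on $\T$ is \emph{$\IP$-Dirichlet} if
\[
\lim_{M\to\infty}\ \sup_{F\subseteq[M,\infty)}\int\|n_F\theta\|\,d\sigma(\theta)=0,
\]
and $(n_j)_{j\in\N}$ is \emph{$\IP$-rigid} if some continuous probability measure is $\IP$-Dirichlet. Equivalently, $T^{n_F}\to\mathrm{Id}$ as $\min F\to\infty$ in some nontrivial weakly mixing system~\cite[Proposition~1.2]{AHL}.

In Section~\ref{sec:gap}, we show that a sequence that is not $\IP$-rigid has a spectral gap. In Section~\ref{sec:poly}, we use the gap to turn approximate polynomial identities along the $\IP$ into identities along Bohr neighborhoods. This is the main step, and in Section~\ref{sec:limit} it leads to limit formulas for correlations of three and four functions. Syndeticity is deduced in Section~\ref{sec:large}, and the converse is proved in Appendix~\ref{sec:fail}.

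To state the result, write $\IP((n_j)_{j\in\N})$ for the set of all $n_F$, and $d^*$ for upper Banach density. Call $S\subseteq\Z$ \emph{syndetic along $(n_j)_{j\in\N}$} if for every $M$ there is $N\geq M$ with the following property: for each finite $F\subseteq(N,\infty)$ there is $G\subseteq[M,N]$ such that $n_G+n_F\in S$. Such a set has positive lower $\IP$-density in the sense of~\cite{KS}, and finitely many translates of its intersection with the $\IP$ cover the $\IP$ (Section~\ref{sec:notions}).

\begin{theorem}\label{main}
For a sequence $(n_j)_{j\in\N}$ of natural numbers, the following are equivalent.
\begin{enumerate}
\item\label{m1} The sequence is not $\IP$-rigid.
\item\label{m2} For all $E\subseteq\Z$ with $d^*(E)>0$, all $\ell_1,\ell_2\in\Z$, and all $\varepsilon>0$, the sets
\[
\big\{n: d^*\big(E\cap(E-\ell_1n)\cap(E-\ell_2n)\big)>d^*(E)^3-\varepsilon\big\}
\]
and
\[
\big\{n: d^*\big(E\cap(E-\ell_1n)\cap(E-\ell_2n)\cap(E-(\ell_1+\ell_2)n)\big)>d^*(E)^4-\varepsilon\big\}
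\]
are syndetic along $(n_j)_{j\in\N}$.
\item\label{m3} For all $E\subseteq\Z$ with $d^*(E)>0$ and all $\varepsilon>0$, the $\IP$ is covered by finitely many translates of
\[
\big\{n\in\IP((n_j)_{j\in\N}): d^*\big(E\cap(E-n)\cap(E-2n)\big)>d^*(E)^3-\varepsilon\big\}.
\]
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{examples}, this gives the following.

\begin{corollary}\label{cor}
Suppose that $(n_j)_{j\in\N}$ has countable spectrum, or that $n_{j+1}\leq C(n_1+\dots+n_j)$ for some $C$ and all $j$. Then statement~\eqref{m2} of Theorem~\ref{main} holds.
\end{corollary}

The case of rational spectrum contains~\cite[Theorem~1.1]{KS}, removes its coprimality assumption, and answers the first question for both three and four terms. The Fibonacci numbers answer the second, since their spectrum contains the golden ratio. There are even sequences with uncountable spectrum that are not $\IP$-rigid~\cite{Gr}. For increasing sequences with $n_j\mid n_{j+1}$, and for continued fraction denominators, \cite[Proposition~3]{AHL} shows that the conditions of Theorem~\ref{main} hold exactly when $n_{j+1}/n_j$ is bounded.

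Our proof uses neither the Host--Kra structure theorem nor the results of~\cite{KS}.\footnote{In particular we avoid Lemma~4.10 in the arXiv version of~\cite{KS}, which does not appear to hold as stated. The Thue--Morse system is a two point extension of its Kronecker factor, the dyadic odometer. Its sign function $f$ is orthogonal to all eigenfunctions, but $f\otimes f$ is invariant in the relatively independent square over the odometer. So for $k=2$ the integral in that lemma equals $1$.}

\subsection{Open questions}
Our counterexample for $\IP$-rigid sequences rules out syndeticity, but it does not decide the weaker density statement.

\begin{question}
Which $\IP$-rigid sequences, if any, have the property that the sets in Theorem~\ref{main}\eqref{m2} always have positive lower $\IP$-density?
\end{question}

We treat only linear patterns, which leaves the following.

\begin{question}
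Does the large intersection theorem of~\cite{HS} for independent polynomials hold for every sequence that is not $\IP$-rigid?
\end{question}

\section{Background and notation}
\subsection{Measures and systems}
The letters $F,G$ denote finite, possibly empty, subsets of $\N$. The generators $n_j$ need not be distinct or increasing. We write $e(x)=e^{2\pi ix}$, and $\langle x\rangle$ for the representative of $x\in\T$ in $(-\frac12,\frac12]$. We use the inequalities
\[
4\|x\|\leq|1-e(x)|\leq2\pi\|x\|,\qquad|\cos\pi x|\leq1-4\|x\|^2.
\]
For $\delta>0$ and a finite measure $\sigma$ on $\T$, put
\[
\Theta_\delta=\{\theta\in\T:0<\|\theta\|\leq\delta\},\qquad w(\sigma)=\sup_F\int\|n_F\theta\|\,d\sigma(\theta).
\]

A \emph{system} $(X,\mu,T)$ is an invertible measure preserving transformation of a standard probability space. The spectral measure of $f\in L^2(\mu)$ is $\sigma_f$. We write $\Delta_hf=T^hf\cdot\overline f$ and $\Delta_{h_1,\dots,h_d}=\Delta_{h_1}\cdots\Delta_{h_d}$.

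\begin{lemma}\label{convex}
Let $\mathcal C\subseteq L^2(\sigma)$ be a nonempty closed convex set of functions bounded by $1$ that is closed under products. Then there is a Borel set $D$ such that $1_D\in\mathcal C$ and every $u\in\mathcal C$ equals $1$ almost everywhere on $D$.
\end{lemma}
\begin{proof}
Let $v$ be the unique element of $\mathcal C$ of least norm. For $u\in\mathcal C$ we have $\|uv\|_2\leq\|v\|_2$, and so $uv=v$. In particular $v^2=v$.
\end{proof}

\subsection{Factors and group extensions}\label{sec:factors}
We denote the Kronecker factor of an ergodic system by $\CZ$. The operator $\E(\cdot\mid\CZ)$ is the projection onto the discrete part of the spectrum, and so it is unaffected by passing to an ergodic extension.

Let $Z$ be a compact metrizable abelian group with an ergodic rotation by $\alpha$, let $K$ be a compact metrizable group, and let $\rho\colon Z\to K$ be measurable. The \emph{group extension} $Z\times_\rho K$ is the map $T(z,u)=(z+\alpha,\rho(z)u)$ with Haar measure. We need the following part of the Furstenberg--Zimmer theory~\cite{F77,Zi}; see also~\cite{FW,Gl}.

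\begin{theorem}\label{FZ}
Every ergodic system has a factor $\CY\supseteq\CZ$ such that:
\begin{enumerate}
\item if $f\in L^\infty(\mu)$ and $\E(f\mid\CY)=0$, then $\frac1N\sum_{n=1}^N\|\E(\Delta_nf\mid\CZ)\|_2^2\to0$;
\item $\CY$ is a factor of an ergodic group extension $Z\times_\rho K$ whose Kronecker factor is $Z$.
\end{enumerate}
\end{theorem}

Here $\CY$ is the maximal isometric extension of $\CZ$, and so it is a factor of an ergodic group extension of $\CZ$. An ergodic group extension is also a group extension of each intermediate factor, and in particular of its own Kronecker factor. This gives the form stated in the second part.

\subsection{Bohr neighborhoods in an $\IP$}
A \emph{Bohr neighborhood} is a set of the form $\{n\in\Z:\|n\alpha_i\|<\eta_i\text{ for }1\leq i\leq s\}$ with $\eta_i>0$. These sets have positive lower density, and their class is closed under finite intersections and under $U\mapsto qU$ for $q\in\N$. They form a base at $0$ for the Bohr topology on $\Z$.

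\begin{lemma}\label{bohr}
Every Bohr neighborhood is syndetic along every sequence $(n_j)_{j\in\N}$.
\end{lemma}
\begin{proof}
The neighborhood contains $\{n:n\alpha\in O+O\}$ for some $\alpha\in\T^s$ and some symmetric open $O\ni0$ in $\T^s$. The set
\[
Y=\bigcap_M\overline{\{n_F\alpha:F\subseteq[M,\infty)\}}
\]
is a closed subsemigroup of $\T^s$, and hence a subgroup. Given $M$, compactness provides $N$ such that $n_F\alpha\in Y+O$ for all $F\subseteq(N,\infty)$ and $Y\subseteq\{n_G\alpha:G\subseteq[M,N]\}+O$. If $n_F\alpha\in y+O$ with $y\in Y$, choose $G$ with $n_G\alpha\in-y+O$.
\end{proof}

\begin{definition}
Let $\CR$ be the filter on $\Z$ generated by the sets
\[
R_{M,U}=\{n_F:F\subseteq[M,\infty)\}\cap U,
\]
where $M\in\N$ and $U$ is a Bohr neighborhood. A function of $(h_1,\dots,h_d)$ converges to a limit \emph{along disjoint sums} if for every $\varepsilon>0$ there are $M,U$ such that it is within $\varepsilon$ of the limit whenever $h_i=n_{F_i}\in U$ for pairwise disjoint $F_1,\dots,F_d\subseteq[M,\infty)$.
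\end{definition}

Note that $R_{M,U}-m\in\CR$ for every $m\in R_{M,U}$.

\section{A spectral gap along an $\IP$}\label{sec:gap}
\subsection{Sufficient conditions for nonrigidity}
The first case of the next proposition is~\cite[Theorem~2]{AHL}, with the proof from~\cite{Gr}. The second uses an argument of Eggleston~\cite{Eg}.

\begin{proposition}\label{examples}
A sequence satisfying either hypothesis of Corollary~\ref{cor} is not $\IP$-rigid.
\end{proposition}
\begin{proof}
The average of $e(n_F\theta)$ over $F\subseteq[M,N]$ has modulus $\prod_{j=M}^N|\cos\pi n_j\theta|$. Off the spectrum, this tends to $0$ as $N\to\infty$, for every $M$. So if the spectrum is countable, no continuous measure is $\IP$-Dirichlet.

Now let $s_j=n_1+\dots+n_j$ and suppose that $n_{j+1}\leq Cs_j$. Let $j_1=1$, and let $j_{k+1}$ be the least index with $s_{j_{k+1}}\geq2s_{j_k}$. The block sums $m_k=s_{j_{k+1}}-s_{j_k}$ tend to infinity and satisfy $m_{k+1}\leq Bm_k$ with $B=4(C+1)$. Since $\IP$-rigidity passes to block sums, it suffices to show that $(m_k)$ has countable spectrum. If $0<\|\theta\|<1/(4Bm_{k_0})$, then the first $k>k_0$ with $m_k\|\theta\|\geq1/(4B)$ satisfies $\|m_k\theta\|\geq1/(4B)$. Hence the set $\{\theta:\|m_k\theta\|<1/(8B)\text{ for all }k\geq k_0\}$ is separated, and so finite. As $k_0$ varies, these sets cover the spectrum.
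\end{proof}

\subsection{The gap}
The next property is of Kazhdan type; compare~\cite{BG}.

\begin{proposition}\label{gap}
If $(n_j)_{j\in\N}$ is not $\IP$-rigid, there is $c\in(0,\frac14)$ such that $w(\sigma)\geq c$ for every probability measure $\sigma$ on $\Theta_c$.
\end{proposition}
\begin{proof}
Suppose not. For $0<\varepsilon<1/(4\pi)$, take a probability measure $\sigma$ on $\Theta_\varepsilon$ with $w(\sigma)<\varepsilon$. Let $\mathcal C_M$ be the closed convex hull in $L^2(\sigma)$ of the functions $e(n_F\theta)$ with $F\subseteq[M,\infty)$. By weak compactness, $\mathcal C=\bigcap_M\mathcal C_M$ is nonempty. If $v\in\mathcal C$ and $F\subseteq[M,\infty)$, then $e(n_F\theta)v\in\mathcal C_M$, and it follows that $\mathcal C$ is closed under products. The set $D$ given by Lemma~\ref{convex} has $\sigma(D)\geq1-2\pi\varepsilon>\frac12$. Every weak cluster point of $e(n_F\theta)$ as $\min F\to\infty$ lies in $\mathcal C$, and so equals $1$ on $D$. Restricting $\sigma$ to a compact subset of $D$ and normalizing, we obtain an $\IP$-Dirichlet measure with compact support in $\Theta_\varepsilon$ and with $w\leq2\varepsilon$.

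Choose such measures $\sigma_k$ with parameters $\varepsilon_k$, where $4\varepsilon_{k+1}\leq\|\theta\|$ on the support of $\sigma_k$. Let $\theta_k$ have law $\sigma_k$, let $b_k$ be uniform in $\{0,1\}$, all independent, and let $\tau$ be the law of $\sum_kb_k\theta_k$. Given $(\theta_k)$, distinct sequences $(b_k)$ have distinct sums, so $\tau$ is continuous. Moreover,
\[
\sup_{F\subseteq[M,\infty)}\int\|n_F\theta\|\,d\tau\leq\sum_k\sup_{F\subseteq[M,\infty)}\int\|n_F\theta\|\,d\sigma_k.
\]
The $k$th term is at most $2\varepsilon_k$ and tends to $0$ as $M\to\infty$. Thus $\tau$ is $\IP$-Dirichlet, a contradiction.
\end{proof}

In the other direction, we have the following for an arbitrary sequence.

\begin{lemma}\label{local}
Suppose that $\int\|n\theta\|\,d\sigma\to0$ along $\CR$ for some continuous probability measure $\sigma$. Then for every $\varepsilon>0$ there is a continuous probability measure $\sigma'$ on $\Theta_\varepsilon$ with $w(\sigma')\leq\varepsilon$.
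\end{lemma}
\begin{proof}
Choose $M,U$ such that the integral is at most $\varepsilon/4$ on $R_{M,U}$. By Lemma~\ref{bohr}, there is $L\geq1$ such that every $n_F$ is within $L$ of an element of $R_{M,U}$. Partition $\T$ into arcs of length at most $\varepsilon/(2L)$. Choose an arc according to $\sigma$, and then choose $\theta,\theta'$ independently according to $\sigma$ conditioned on that arc. Both have law $\sigma$, and the law of $\theta-\theta'$ has the required properties.
\end{proof}

\subsection{Removing and splitting generators}
From here until the end of Section~\ref{sec:large}, \emph{we assume that $(n_j)_{j\in\N}$ is not $\IP$-rigid}. We fix $c$ as in Proposition~\ref{gap} and allow constants to depend on it.

\begin{lemma}\label{remove}
For every $r$ there is $c_r>0$ such that, for every $J\subseteq\N$ with $|J|\leq r$ and every probability measure $\sigma$ on $\Theta_{c_r}$,
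\[
\sup_{F\cap J=\emptyset}\int\|n_F\theta\|\,d\sigma\geq c_r.
\]
\end{lemma}
\begin{proof}
By Dirichlet's theorem, the least $q=q(\theta)\geq1$ with $\sum_{j\in J}\|qn_j\theta\|\leq c/2$ is bounded by some $Q$ depending only on $r$ and $c$. Put $c_r=c/(2Q)$. The map $\theta\mapsto q(\theta)\theta$ sends $\Theta_{c_r}$ into $\Theta_c$, and $\|n_Fq(\theta)\theta\|\leq c/2+Q\|n_{F\setminus J}\theta\|$. Apply Proposition~\ref{gap} to the image of $\sigma$.
\end{proof}

Next we divide the generators into $d$ parts, each of which nearly annihilates a given measure. The parts are allowed to depend on the measure.

\begin{lemma}\label{split}
For all $d\in\N$ and $\gamma>0$ there are $r\in\N$ and $\delta>0$ with the following property. For every probability measure $\sigma$ on $\Theta_\delta$, there are disjoint finite sets $P_1,\dots,P_d\subseteq\N$ and independent random integers $h_1,\dots,h_d$ such that $h_i$ is always a sum of $r$ terms $n_G$ with $G\subseteq P_i$, and
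\[
\int|\E\,e(h_i\theta)|^2\,d\sigma(\theta)\leq\gamma\qquad(1\leq i\leq d).
\]
\end{lemma}
\begin{proof}
Put $\beta=\gamma/(d+2)$, $s=\lceil4d/\beta\rceil$, and $\eta=c\beta/(4\sqrt{2d})$. Choose $Q$ such that for any $y_1,\dots,y_s\in\T$ there is $1\leq q\leq Q$ with $\sum_i\|qy_i\|^2\leq\eta^2$. Put $t=\eta/(Q\sqrt s)$ and $\delta=c/Q$.

Given $\sigma$, choose $\delta'\in(0,\delta)$ with $\sigma(\Theta_{\delta'})\leq\beta$. Some convex combination of the functions $\|n_F\theta\|$ exceeds $c/2$ on the compact set $\{\delta'\leq\|\theta\|\leq c\}$. Otherwise the Hahn--Banach theorem gives a probability measure on this set with $w\leq c/2$. Thus there are $N$ and a random set $F\subseteq[1,N]$ with
\begin{equation}\label{minimax}
\E_F\|n_F\theta\|\geq c/2\qquad\text{for }\delta'\leq\|\theta\|\leq c.
\end{equation}

Fix $\theta$ with $\delta'\leq\|\theta\|\leq\delta$. Let $P\subseteq[1,N]$ contain each index independently with probability $1/d$. We claim that with probability at least $1-\beta$,
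\begin{equation}\label{energy}
\sum_{j\in P}\|n_j\theta\|^2+\E_F\|n_{F\cap P}\theta\|^2\geq c':=\min\Big(\frac{st^2}{2d},\Big(\frac c{4dQ}\Big)^2\Big).
\end{equation}
Let $a_j=\min(\|n_j\theta\|^2,t^2)$ and $a=\sum_{j\leq N}a_j$. The sum $\sum_{j\in P}a_j$ has mean $a/d$ and variance at most $t^2a/d$. If $a\geq st^2$, then by Chebyshev's inequality it is less than $a/(2d)$ with probability at most $4d/s\leq\beta$, and the claim follows.

If $a<st^2$, then fewer than $s$ indices $j\leq N$ have $\|n_j\theta\|\geq t$, and the sum of $\|n_j\theta\|^2$ over the others is at most $\eta^2/Q^2$. So for some $1\leq q\leq Q$, the numbers $\xi_j=\langle qn_j\theta\rangle$ satisfy $\sum_{j\leq N}\xi_j^2\leq2\eta^2$. For fixed $F$, the variable
\[
Y=d\sum_{j\in F\cap P}\xi_j-\sum_{j\in F}\xi_j
\]
has mean zero and variance at most $2d\eta^2$. By Markov's inequality, with probability at least $1-\beta$ we have $\E_F|Y|\leq\sqrt{2d}\,\eta/\beta=c/4$. Since $\|qn_F\theta\|\leq|Y|+dQ\|n_{F\cap P}\theta\|$, applying~\eqref{minimax} to $q\theta$ then gives $\E_F\|n_{F\cap P}\theta\|\geq c/(4dQ)$. This proves the claim.

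Apply the claim to the parts of a uniformly random partition of $[1,N]$. By Fubini's theorem, there is a partition $P_1,\dots,P_d$ such that~\eqref{energy} holds for every part, for all $\theta$ outside a set of measure at most $(d+1)\beta$. Let $G$ be a uniformly random subset of $P_i$ and let $b$ be uniform in $\{0,1\}$, with $F,G,b$ independent. For such $\theta$, the variable $h=n_G+bn_{F\cap P_i}$ satisfies
\[
|\E\,e(h\theta)|\leq\prod_{j\in P_i}|\cos\pi n_j\theta|\cdot\E_F|\cos\pi n_{F\cap P_i}\theta|\leq\exp(-4c').
\]
Choose an even $r$ with $\exp(-4c'r)\leq\beta$, and let $h_i$ be the sum of $r/2$ independent copies of $h$.
\end{proof}

\section{Polynomial identities along an $\IP$}\label{sec:poly}
Throughout this section, $(X,\mu,T)$ is ergodic. For $g$ with $|g|=1$, put
\[
\osc(g)=\min_{|z|=1}\|g-z\|_2.
\]
Then $\osc(g)\leq2\|g-z\|_2$ for every $z\in\C$, and $\|\Delta_hg-1\|_2\leq2\|g-1\|_2$. Since
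\begin{equation}\label{cocycle}
\Delta_{h+h'}g=T^{h'}\Delta_hg\cdot\Delta_{h'}g,\qquad\Delta_{-h}g=T^{-h}\overline{\Delta_hg},
\end{equation}
both $\|\Delta_{h_1,\dots,h_d}g-1\|_2$ and $\osc(\Delta_{h_1,\dots,h_d}g)$ are even and subadditive in each $h_i$.

\subsection{Approximate polynomials near a constant}
We first show that an approximate polynomial that is fairly close to a constant is much closer to one. The idea of recovering a function from the other vertices of a random cube comes from linearity testing~\cite{BLR}.

\begin{lemma}\label{improve}
For all $d\in\N$ and $\gamma>0$ there is $\varepsilon>0$ with the following property. Suppose that $|g|=1$, that $\|Tg-g\|_2\leq\varepsilon$, and that $\|\Delta_{n_{F_1},\dots,n_{F_d}}g-1\|_2\leq\varepsilon$ for all pairwise disjoint $F_1,\dots,F_d$. Then
\[
\osc(g)\leq2\cdot4^d\osc(g)^2+\gamma.
\]
\end{lemma}
\begin{proof}
Multiplying $g$ by a constant, assume that $\osc(g)=\|g-1\|_2$. Let $\beta>0$, take $r,\delta$ from Lemma~\ref{split} for $d$ and $\beta^2/2$, and choose $\varepsilon$ with $\varepsilon/\delta\leq\beta^2/2$ and $r^d\varepsilon\leq\beta$. Let $h=(h_1,\dots,h_d)$ be given by that lemma for the normalized restriction of $\sigma_g$ to $\Theta_\delta$ (take $h=0$ if the restriction vanishes). We have $\sigma_g(\{\|\theta\|>\delta\})\leq\varepsilon/\delta$. By ergodicity and the independence of the $h_i$,
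\begin{equation}\label{mix}
\Big\|\E_hT^{\omega\cdot h}g-\int g\,d\mu\Big\|_2\leq\beta\qquad\text{for }0\neq\omega\in\{0,1\}^d.
\end{equation}
Let $g_\omega$ be $T^{\omega\cdot h}g$ if $\sum_i\omega_i$ is odd, and its conjugate otherwise. By subadditivity, for every value of $h$,
\[
\Big\|g-\prod_{\omega\neq0}g_\omega\Big\|_2=\|\Delta_{h_1,\dots,h_d}g-1\|_2\leq r^d\varepsilon\leq\beta.
\]
Telescoping the product gives the pointwise bound
\[
\Big|\prod_{\omega\neq0}g_\omega-1-\sum_{\omega\neq0}(g_\omega-1)\Big|\leq2^d\sum_{\omega\neq0}|g_\omega-1|^2.
\]
Now average over $h$. By~\eqref{mix}, each $\E_hg_\omega$ is within $\beta$ of a constant in $L^2(\mu)$, and $\E_h|g_\omega-1|^2=2-2\operatorname{Re}\E_hg_\omega$ is within $2\beta$ of the constant $\osc(g)^2$. So for some $z\in\C$,
\[
\|g-z\|_2\leq\beta+2^d\beta+4^d(\osc(g)^2+2\beta).
\]
Taking $\beta$ small completes the proof.
\end{proof}

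\subsection{From an $\IP$ to a Bohr neighborhood}
Lemma~\ref{improve} lets us take arbitrarily many small steps without accumulating errors. The next lemma supplies the steps.

\begin{lemma}\label{path}
Let $V$ be a Bohr neighborhood and let $S\subseteq\Z$ be infinite. There is a Bohr neighborhood $V'\subseteq V$ such that each $m\in V'$ is joined to $0$ by a finite sequence of elements of $V$ whose consecutive differences lie in $(S-S)\cap V$.
\end{lemma}
\begin{proof}
Shrinking $V$, assume that $V=\{m\in q\Z:\|m\alpha_i\|<\eta\text{ for }i\leq s\}$, where the real numbers $1,\alpha_1,\dots,\alpha_s$ are independent over $\Q$. Put $\eta'=\eta/(s+2)$, and for $v=(m,p_1,\dots,p_s)\in\R^{s+1}$ put $|v|_*=\max_i|m\alpha_i-p_i|$.

Let $B$ be the set of $v\in\Z^{s+1}$ with $m\in(S-S)\cap q\Z$ and $|v|_*<\eta'$. It is symmetric, and by the pigeonhole principle $m$ is unbounded on it. As $v/m\to(1,\alpha_1,\dots,\alpha_s)$ when $|m|\to\infty$ in $B$, it lies in no rational hyperplane. So there are $b_0,\dots,b_s\in B$ generating a subgroup that contains $D\Z^{s+1}$ for some $D\in\N$.

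Let $V'=D\cdot\{m':\|m'\alpha_i\|<\eta'/D\text{ for }i\leq s\}$. Each $m\in V'$ is the first coordinate of some $v=\sum_ia_ib_i$ with $a_i\in\Z$ and $|v|_*<\eta'$. Changing signs of the $b_i$, assume that $a_i\geq0$. Follow $\sum_i\lfloor ta_i\rfloor b_i$ as $t$ runs from $0$ to $1$, making simultaneous jumps one at a time. Each point visited differs from some $tv$ by $\sum_iu_ib_i$ with $|u_i|\leq1$, and so has $|\cdot|_*<\eta$. The first coordinates form the required sequence.
\end{proof}

\begin{proposition}\label{transfer}
Let $|\phi|=1$, with $\Delta_1\phi$ measurable with respect to $\CZ$. Let $d\geq2$, and suppose that for some nonzero integers $q_1,\dots,q_d$,
\[
\|\Delta_{q_1h_1,\dots,q_dh_d}\phi-1\|_2\to0\quad\text{along disjoint sums}.
\]
Then $\osc(\Delta_{m_1,\dots,m_{d-1}}\phi)\to0$ as $m_1,\dots,m_{d-1}\to0$ in the Bohr topology.
\end{proposition}
\begin{proof}
By subadditivity, we can replace each $q_i$ by $q=|q_1\cdots q_d|$. The sequence $(qn_j)_{j\in\N}$ is not $\IP$-rigid, since multiplication by $q$ takes continuous measures to continuous measures. Passing to it, we can assume that all $q_i=1$. We can also assume that the sequence is unbounded. Indeed, otherwise some value $b$ occurs infinitely often, and we pass to block sums equal to $b,2b,3b,\dots$. These inherit the hypothesis and are not $\IP$-rigid by Proposition~\ref{examples}.

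Fix $0<\eta\leq4^{-d-2}$, and let $\varepsilon>0$ be small in terms of $d$ and $\eta$. Take $M,U$ from the hypothesis for this $\varepsilon$, and a Bohr neighborhood $U'$ with $U'+U'\subseteq U$. Applying Lemma~\ref{bohr} $d$ times, we find $N$ and disjoint intervals $W_1,\dots,W_d\subseteq[M,N]$ with the following property. For every $F$ and $i$ there is $G\subseteq W_i$ such that
\[
F^{(i)}=G\cup(F\cap(N,\infty))\quad\text{satisfies}\quad n_{F^{(i)}}\in U'.
\]
Then $|n_F-n_{F^{(i)}}|\leq L:=n_1+\dots+n_N$. If $F_1,\dots,F_d$ are pairwise disjoint, then so are $F_1^{(1)},\dots,F_d^{(d)}$.

As $\Delta_1\phi$ is $\CZ$-measurable, there is a Bohr neighborhood $V\subseteq U'$ with $\|\Delta_{m,1}\phi-1\|_2\leq\varepsilon/L$ for $m\in V$. For $\mathbf m\in V^{d-1}$, the function $g_{\mathbf m}=\Delta_{m_1,\dots,m_{d-1}}\phi$ therefore satisfies
\begin{equation}\label{short}
\|\Delta_ng_{\mathbf m}-1\|_2\leq2^d\varepsilon\qquad\text{for }|n|\leq L.
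\end{equation}

\emph{Step 1: if $\mathbf m\in V^{d-1}$ and $\osc(g_{\mathbf m})\leq2\eta$, then $\osc(g_{\mathbf m})\leq\eta$.}
Let $F_1,\dots,F_d$ be pairwise disjoint, and consider $\|\Delta_{n_{F_1},\dots,n_{F_d}}g_{\mathbf m}-1\|_2$. By~\eqref{short}, replacing every $F_i$ by $F_i^{(i)}$ changes it by at most $d4^d\varepsilon$. After the replacement it is at most $2^{d-1}\varepsilon$, by the hypothesis on $\phi$. So for small $\varepsilon$, Lemma~\ref{improve} applies with $\gamma=\eta/2$, and gives $\osc(g_{\mathbf m})\leq8\cdot4^d\eta^2+\eta/2\leq\eta$.

\emph{Step 2: differences of generators.}
Choose disjoint sets $J_1,\dots,J_{d-1}\subseteq(N,\infty)$ such that each $S_i=\{n_j:j\in J_i\}$ is infinite, and put $D_i=(S_i-S_i)\cap V$. We claim that $\osc(g_{\mathbf m})\leq\eta$ on $D_1\times\dots\times D_{d-1}$.

Write $m_i=n_{j_i}-n_{j_i'}$ with $j_i,j_i'\in J_i$, and let $J$ be the set of these indices. Choose $G_i\subseteq W_i$ with $n_{G_i}+n_{j_i'}\in U'$. Then $n_{G_i}+n_{j_i}\in U$, and $m_i$ is the difference of these two sums. If $F\cap J=\emptyset$, then the hypothesis and subadditivity give $\|\Delta_{n_{F^{(d)}}}g_{\mathbf m}-1\|_2\leq2^{d-1}\varepsilon$. With~\eqref{short}, this shows that the spectral measure $\sigma$ of $g_{\mathbf m}$ satisfies
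\[
\int\|\theta\|\,d\sigma\leq2^{d+1}\varepsilon,\qquad\sup_{F\cap J=\emptyset}\int\|n_F\theta\|\,d\sigma\leq2^{d+1}\varepsilon.
\]
Use the second bound and Lemma~\ref{remove} on $\Theta_{c_{2d}}$, and the first bound elsewhere. We obtain
\[
\Big\|g_{\mathbf m}-\int g_{\mathbf m}\,d\mu\Big\|_2^2=\sigma(\T\setminus\{0\})\leq2^{d+2}\varepsilon/c_{2d},
\]
and the claim follows for small $\varepsilon$.

\emph{Step 3: propagation.}
Let $V_i$ be given by Lemma~\ref{path} for $V$ and $S_i$. Fix all coordinates of $\mathbf m\in V^{d-1}$ but the $i$th, and suppose that $\osc(g_{\mathbf m})\leq\eta$ for all $m_i\in D_i$. Let $m_i$ move along a sequence from Lemma~\ref{path}, starting at $0$, where $g_{\mathbf m}=1$. If the oscillation is at most $\eta$ at one point, then it is at most $2\eta$ at the next by subadditivity, and so at most $\eta$ by Step~1. Thus the bound holds for all $m_i\in V_i$. Starting from Step~2 and treating the coordinates in turn, we obtain $\osc(g_{\mathbf m})\leq\eta$ on $V_1\times\dots\times V_{d-1}$.
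\end{proof}

\section{Limit formulas}\label{sec:limit}
\subsection{Minimal idempotent means}
We take limits along means, in the way that minimal idempotent ultrafilters are used in~\cite{Be}. Let $\CM$ be the set of means $\fp$ on $\ell^\infty(\Z)$ with $\fp(1_R)=1$ for all $R\in\CR$. It is convex and weak-$*$ compact, and it contains the limit along every ultrafilter that refines $\CR$. We write $\fp_na(n)$ for $\fp(a)$. For a bounded sequence in a Hilbert space, $\fp_nx_n$ is defined weakly, and it lies in the closed convex hull of the $x_n$.

Since $R_{M,U}-m\in\CR$ for $m\in R_{M,U}$, the formula
\[
(\fp*\fq)(a)=\fp_m\fq_na(m+n)
\]
makes $\CM$ a semigroup, and it is continuous in $\fp$. By the theory of compact right topological semigroups~\cite[Chapters~1 and~2]{HiS}, every left ideal of $\CM$ contains a minimal idempotent, and every minimal idempotent lies in every two-sided ideal. For the rest of this section, fix a minimal idempotent $\fm$.

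\begin{lemma}\label{mean}
If $\sigma$ is a finite continuous measure on $\T$, then $\fm_ne(n\theta)=0$ in $L^2(\sigma)$.
\end{lemma}
\begin{proof}
The map $\fp\mapsto u_\fp=\fp_ne(n\theta)$ is affine and weakly continuous, and $u_{\fp*\fq}=u_\fp u_\fq$. Apply Lemma~\ref{convex} to its image. On the resulting set $D$ every $u_\fp$ equals $1$, and so $\int_D\|n\theta\|\,d\sigma\to0$ along $\CR$. By Lemma~\ref{local} and Proposition~\ref{gap}, $\sigma(D)=0$. Thus $\{\fp:u_\fp=0\}$ is nonempty. It is a two-sided ideal, and so it contains $\fm$.
\end{proof}

For distinct integers $\ell_0,\dots,\ell_k$ and bounded functions on an ergodic system, put
\[
I(f_0,\dots,f_k)=\fm_n\int\prod_{i=0}^kT^{\ell_in}f_i\,d\mu.
\]
We say that \emph{the Kronecker formula holds for $k+1$ terms} if, for all such data,
\[
I(f_0,\dots,f_k)=\int\prod_{i=0}^k\E(f_i\mid\CZ)\,d\mu.
\]
It holds for two terms by Lemma~\ref{mean}, since $T^{\ell n}f\to f$ along $\CR$ when $f$ is $\CZ$-measurable.

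\subsection{Reduction to group extensions}
The next lemma is a van der Corput argument. A related reduction for $\IP$ recurrence in $\bigoplus\Z/3\Z$ appears in~\cite{MW}.

\begin{lemma}\label{vdc}
Let $k\geq2$ and suppose that the Kronecker formula holds for $k$ terms. Then $I(f_0,\dots,f_k)$ is unchanged when each $f_i$ is replaced by $\E(f_i\mid\CY)$.
\end{lemma}
\begin{proof}
We can permute the indices and add a constant to all the $\ell_i$. So it suffices to show that $I=0$ when $\ell_0=0$, all $|f_i|\leq1$, and $\E(f_k\mid\CY)=0$. The sequence $b(h)=\|\E(\Delta_{\ell_kh}f_k\mid\CZ)\|_2^2$ is the correlation sequence of $f_k\otimes\overline{f_k}$ under $(T\times T)^{\ell_k}$ in the relatively independent square over $\CZ$. Hence $b(h)=\int e(h\theta)\,d\sigma$ for a finite measure $\sigma$, which is continuous by Theorem~\ref{FZ} and Wiener's lemma.

Put $x_n=\prod_{i=1}^kT^{\ell_in}f_i$ and $y_m=\fm_nx_{m+n}$. The formula for $k$ terms gives
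\[
|\fm_n\langle x_{m+n},x_{m'+n}\rangle|=\Big|\int\prod_{i=1}^k\E(T^{\ell_im}f_i\cdot T^{\ell_im'}\overline{f_i}\mid\CZ)\,d\mu\Big|\leq b(m-m')^{1/2}.
\]
So if $m,m'$ are independent with the same finitely supported law,
\[
\|\E_my_m\|_2^2\leq\fm_n\|\E_mx_{m+n}\|_2^2\leq\E_{m,m'}b(m-m')^{1/2}\leq\|\E_me(m\theta)\|_{L^2(\sigma)}.
\]
By idempotence and Lemma~\ref{mean}, $\fm_m(y_m,e(m\theta))=(y_0,0)$ in $L^2(\mu)\oplus L^2(\sigma)$. This point is a norm limit of convex combinations of the pairs $(y_m,e(m\theta))$. Thus $y_0=0$, and $I=\int f_0y_0\,d\mu=0$.
\end{proof}

Now let $X=Z\times_\rho K$ be ergodic with Kronecker factor $Z$. For a continuous homomorphism $\chi$ from $K$ to the unit circle, put $\phi_\chi(z,u)=\chi(u)$. Then $\Delta_1\phi_\chi=\chi\circ\rho$ is $\CZ$-measurable. If $\chi\neq1$, then $\phi_\chi$ has continuous spectral measure, and so $\int\Delta_m\phi_\chi\,d\mu\to0$ in density. Since Bohr neighborhoods have positive lower density,
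\begin{equation}\label{trivial}
\text{if }\osc(\Delta_m\phi_\chi)\to0\text{ as }m\to0\text{ in the Bohr topology, then }\chi=1.
\end{equation}
For a closed subgroup $H\leq K^{k+1}$, let $H^\perp$ be the set of tuples $(\chi_0,\dots,\chi_k)$ with $\prod_i\chi_i(u_i)=1$ on $H$. Integrals over compact groups are taken with respect to Haar measure.

\begin{lemma}\label{mackey}
There is a closed subgroup $H\leq K^{k+1}$ containing the diagonal such that
\begin{equation}\label{formula}
I(f_0,\dots,f_k)=\int_Z\int_H\prod_{i=0}^kf_i(z,u_i)\,du\,dz
\end{equation}
for all bounded $f_i$, and such that $\prod_iT^{\ell_in}\phi_{\chi_i}\to1$ in $L^2(\mu)$ along $\CR$ for every $(\chi_0,\dots,\chi_k)\in H^\perp$.
\end{lemma}
\begin{proof}
Define $\kappa_n\colon X\to K$ by $T^n(z,u)=(z+n\alpha,u\kappa_n(z,u))$. Then
\[
\kappa_{m+n}=\kappa_m\cdot(\kappa_n\circ T^m),\qquad\kappa_n(z,uv)=v^{-1}\kappa_n(z,u)v,
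\]
and $(\kappa_n\circ T)\kappa_n^{-1}=u^{-1}\rho(z)^{-1}\rho(z+n\alpha)u$. Along $\CR$ we have $n\alpha\to0$, and so for each fixed $m$,
\begin{equation}\label{invariant}
(\kappa_{\ell_in}\circ T^m)\kappa_{\ell_in}^{-1}\to1\quad\text{in measure}.
\end{equation}
Put $\vec\kappa_n=(\kappa_{\ell_0n},\dots,\kappa_{\ell_kn})$. Let $\fp\in\CM$ and $\Psi\in C(K^{k+1})$. By~\eqref{invariant}, the function $\fp_n\Psi(\vec\kappa_n)\in L^2(\mu)$ is invariant, and hence constant. Its value is $\int\Psi\,d\lambda_\fp$ for a probability measure $\lambda_\fp$ on $K^{k+1}$. By the Stone--Weierstrass theorem, for every measurable map $\psi$ from $X$ to a compact metric space $W$ and every $\Psi\in C(W\times K^{k+1})$,
\begin{equation}\label{indep}
\fp_n\int\Psi(\psi(x),\vec\kappa_n(x))\,d\mu(x)=\iint\Psi(\psi(x),v)\,d\mu(x)\,d\lambda_\fp(v).
\end{equation}
Taking $\psi=\vec\kappa_m$ and using~\eqref{invariant}, we obtain $\lambda_{\fq*\fp}=\lambda_\fq*\lambda_\fp$.

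The measures $\lambda_\fp$ thus form a compact convex semigroup under convolution. The closure $H_0$ of the union of their supports is a closed subsemigroup of $K^{k+1}$, and hence a subgroup. A countable convex combination of the $\lambda_\fp$ has support $H_0$. By the Kawada--It\^o theorem~\cite{KI}, the Ces\`aro means of its convolution powers converge to the Haar measure of $H_0$. So the set of $\fp$ for which $\lambda_\fp$ is this Haar measure is nonempty. It is a two-sided ideal, and so it contains $\fm$.

Each $\lambda_\fp$ is invariant under conjugation by diagonal elements. Hence the product $H$ of the diagonal and $H_0$ is a closed subgroup, whose Haar measure is the convolution of theirs. For continuous $f_i$, formula~\eqref{formula} is~\eqref{indep} with $\fp=\fm$ and $\psi(x)=x$, and the general case follows by approximation. Finally, if $(\chi_i)\in H^\perp$, then $\prod_i\chi_i=1$, and so $\prod_iT^{\ell_in}\phi_{\chi_i}=\prod_i\chi_i(\kappa_{\ell_in})$. The integral of this function tends to $1$ along every ultrafilter that refines $\CR$, which proves the last assertion.
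\end{proof}

Fix $(\chi_i)\in H^\perp$ and put $\Pi(n)=\prod_iT^{\ell_in}\phi_{\chi_i}$. For any integers $s_1,\dots,s_d$, expanding the differences gives
\begin{equation}\label{difference}
\prod_{i=0}^k\Delta_{(\ell_i-s_1)h_1,\dots,(\ell_i-s_d)h_d}\phi_{\chi_i}=\prod_{\omega\in\{0,1\}^d}T^{-\sum_j\omega_js_jh_j}\,\Pi(\omega\cdot h)^{\pm1},
\end{equation}
with sign $(-1)^{d-\sum_j\omega_j}$. By Lemma~\ref{mackey}, this tends to $1$ in $L^2(\mu)$ along disjoint sums. The commutator argument in the next proof is from~\cite{FW}.

\begin{lemma}\label{structure}
Let $k\geq2$ and suppose that the Kronecker formula holds for $k$ terms. Then $H$ contains $[K,K]^{k+1}$. Moreover, for all $(\chi_0,\dots,\chi_k)\in H^\perp$ and all $i$, we have $\osc(\Delta_{m_1,\dots,m_{k-1}}\phi_{\chi_i})\to0$ as $m_1,\dots,m_{k-1}\to0$ in the Bohr topology.
\end{lemma}
\begin{proof}
In~\eqref{formula}, take one function equal to $1$ and the others depending only on $u$. The formula for $k$ terms shows that $H$ projects onto $K^k$ in any $k$ coordinates. Given $a,b\in K$, it therefore contains elements $(a,1,\dots,1,*)$ and $(b,*,\dots,*,1)$, whose commutator is $([a,b],1,\dots,1)$. The same holds in every coordinate.

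For the second assertion, take $d=k$ in~\eqref{difference}, and let $s_1,\dots,s_k$ be the $\ell_j$ with $j\neq i$. Only the $i$th factor on the left survives, and Proposition~\ref{transfer} applies to it.
\end{proof}

\subsection{Three and four terms}

\begin{theorem}[Limit formula for three terms]\label{three}
The Kronecker formula holds for three terms.
\end{theorem}
\begin{proof}
By Lemma~\ref{vdc} and Theorem~\ref{FZ}, we can assume that $X=Z\times_\rho K$ as above. By Lemma~\ref{structure} and~\eqref{trivial}, $H$ contains $[K,K]^3$ and $H^\perp$ is trivial. Hence $H=K^3$, and~\eqref{formula} is the required formula.
\end{proof}

For four terms, the final positivity argument is that of~\cite{BHK,Fr}.

\begin{theorem}[Lower bound for four terms]\label{four}
Suppose that $\ell_0=0,\ell_1,\ell_2$, and $\ell_3=\ell_1+\ell_2$ are distinct. For every bounded real function $f$ on an ergodic system, $I(f,f,f,f)\geq(\int f\,d\mu)^4$.
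\end{theorem}
\begin{proof}
By Theorem~\ref{three}, Lemmas~\ref{vdc} and~\ref{structure} apply with $k=3$. Again we can assume that $X=Z\times_\rho K$. Let $(\chi_0,\dots,\chi_3)\in H^\perp$. By Lemma~\ref{structure}, there are constants $z_i(h_1,h_2)$ of modulus one with $\Delta_{h_1,h_2}\phi_{\chi_i}=z_i(h_1,h_2)+o(1)$ in $L^2(\mu)$ along disjoint sums. By~\eqref{cocycle}, for fixed $a,b\in\Z$,
\begin{equation}\label{bilinear}
\Delta_{ah_1,bh_2}\phi_{\chi_i}=z_i(h_1,h_2)^{ab}+o(1).
\end{equation}
Taking $d=2$, $s_1=\ell_1$, and $s_2=\ell_2$ in~\eqref{difference} gives
\[
\Delta_{-\ell_1h_1,-\ell_2h_2}\phi_{\chi_0}\cdot\Delta_{\ell_2h_1,\ell_1h_2}\phi_{\chi_3}\to1.
\]
By~\eqref{bilinear}, it follows that $\Delta_{\ell_1h_1,\ell_2h_2}\phi_{\chi_0\chi_3}\to1$ along disjoint sums. Proposition~\ref{transfer} and~\eqref{trivial} now give $\chi_0\chi_3=1$. As $H$ contains the diagonal, also $\chi_1\chi_2=1$.

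For a real trigonometric polynomial $\psi$ on the abelian group $K/\overline{[K,K]}$, we conclude that
\[
\int_H\prod_{i=0}^3\psi(u_i)\,du=\sum_{(\chi_i)\in H^\perp}|\widehat\psi(\chi_0)|^2|\widehat\psi(\chi_1)|^2\geq\Big(\int_K\psi\Big)^4.
\]
By approximation in $L^4$, the inequality between the outer terms extends to bounded real functions on this group. It then extends to bounded real functions on $K$, because $H\supseteq[K,K]^4$. Apply it to $\psi=f(z,\cdot)$ in~\eqref{formula} and use Jensen's inequality.
\end{proof}

\section{Syndeticity of large intersections}\label{sec:large}
\subsection{Comparing notions of largeness}\label{sec:notions}
An increasing F\o lner sequence in the sense of~\cite{KS} is a sequence of intervals $\Phi_i=[M,a_i]$ with $a_i\to\infty$. The corresponding \emph{lower $\IP$-density} of $S$ is
\[
\liminf_{i\to\infty}2^{-|\Phi_i|}\,|\{F\subseteq\Phi_i:n_F\in S\}|.
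\]
Let $S$ be syndetic along $(n_j)_{j\in\N}$, and let $N$ correspond to $M$. Conditioning on $F\cap(N,\infty)$ shows that this density is at least $2^{-(N-M+1)}$. Moreover, every $n_F$ is within $n_1+\dots+n_N$ of an element of $S\cap\IP((n_j)_{j\in\N})$, and so finitely many translates of this set cover the $\IP$. These two remarks apply to every sequence.

\begin{lemma}\label{syndetic}
If $\fm(1_S)>0$ for every minimal idempotent $\fm\in\CM$, then $S$ is syndetic along $(n_j)_{j\in\N}$.
\end{lemma}
\begin{proof}
Suppose that the definition fails for $M$. So for each $N\geq M$ there is $F_N\subseteq(N,\infty)$ such that $n_{F_N}$ lies in
\[
B_N=\{t\in\Z:n_G+t\notin S\text{ for all }G\subseteq[M,N]\}.
\]
The sets $B_N$ decrease, and $B_N$ meets every $R_{M',U}$ with $M'>N$. Indeed, Lemma~\ref{bohr} gives $N'\geq M'$ and $G'\subseteq[M',N']$ with $n_{G'}+n_{F_{N'}}\in U$, and this sum lies in both sets. Hence some ultrafilter refines $\CR$ and contains every $B_N$. Let $\fp\in\CM$ be the limit along it. Then $\fp_n1_S(n_G+n)=0$ for all $G\subseteq[M,\infty)$, and so every member of the left ideal $\CM*\fp$ vanishes on $1_S$. This ideal contains a minimal idempotent, a contradiction.
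\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{ergodic}
Suppose that $(n_j)_{j\in\N}$ is not $\IP$-rigid. Let $(X,\mu,T)$ be ergodic, let $A\subseteq X$ be measurable, let $\ell_1,\ell_2\in\Z$, and let $\varepsilon>0$. Then the sets
\begin{gather*}
\{n:\mu(A\cap T^{-\ell_1n}A\cap T^{-\ell_2n}A)>\mu(A)^3-\varepsilon\},\\
\{n:\mu(A\cap T^{-\ell_1n}A\cap T^{-\ell_2n}A\cap T^{-(\ell_1+\ell_2)n}A)>\mu(A)^4-\varepsilon\}
\end{gather*}
are syndetic along $(n_j)_{j\in\N}$.
\end{theorem}
\begin{proof}
Let $S$ be one of these sets, let $a(n)$ be the measure of the corresponding intersection, and let $p\in\{3,4\}$ be the exponent. Let $\fm$ be any minimal idempotent. If the pattern has $r\leq3$ distinct points, then the Kronecker formula gives $\fm(a)=\int\E(1_A\mid\CZ)^r\,d\mu\geq\mu(A)^p$. If it has four, then $\fm(a)\geq\mu(A)^4$ by Theorem~\ref{four}. Since $a\leq\mu(A)^p-\varepsilon$ off $S$, in both cases $\fm(1_S)>0$. Apply Lemma~\ref{syndetic}.
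\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $d^*(E)>0$, then by~\cite[Proposition~3.1]{BHK} there are an ergodic system and a set $A$ with $\mu(A)=d^*(E)$ such that $d^*(\bigcap_i(E-m_i))\geq\mu(\bigcap_iT^{-m_i}A)$ for all finite families of integers $m_i$. So Theorem~\ref{ergodic} shows that~\eqref{m1} implies~\eqref{m2}. By Section~\ref{sec:notions}, \eqref{m2} implies~\eqref{m3}. By Theorem~\ref{false} below, \eqref{m3} implies~\eqref{m1}.
\end{proof}

\appendix
\section{Failure of syndeticity for $\IP$-rigid sequences}\label{sec:fail}
For an $\IP$-rigid sequence, syndeticity fails for every three point pattern and every power of the density. It therefore also fails for four point patterns.

\begin{theorem}\label{false}
Let $(n_j)_{j\in\N}$ be $\IP$-rigid, let $\ell_1,\ell_2$ be distinct nonzero integers, and let $p\geq1$. There are $E\subseteq\Z$ with $d^*(E)>0$ and $\varepsilon>0$ such that the $\IP$ is not covered by finitely many translates of
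\[
\big\{n\in\IP((n_j)_{j\in\N}):d^*\big(E\cap(E-\ell_1n)\cap(E-\ell_2n)\big)>d^*(E)^p-\varepsilon\big\}.
\]
\end{theorem}

We construct an ergodic system that behaves along the $\IP$ like the nonergodic example $(x,y)\mapsto(x,y+x)$ of~\cite[Theorem~2.1]{BHK}. This requires a cocycle whose first differences are unbounded on the $\IP$ and whose second differences stay small there. We use the following inequality, which is proved in Appendix~\ref{sec:root}.

\begin{lemma}\label{root}
There is an absolute constant $c_0>0$ such that for every sequence $(n_j)_{j\in\N}$, all $F_1,\dots,F_r$, and every finite measure $\sigma$ on $\T$,
\[
w(\sigma)\geq\frac{c_0}{\sqrt r}\int\max_{i\leq r}\|n_{F_i}\theta\|\,d\sigma.
\]
\end{lemma}

\begin{lemma}\label{moments}
If $(n_j)_{j\in\N}$ is $\IP$-rigid and $\gamma,\delta>0$, there is a continuous probability measure $\sigma$ on $\Theta_\delta$ with $\sup_F\int\|n_F\theta\|^2\,d\sigma\leq\gamma w(\sigma)$.
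\end{lemma}
\begin{proof}
Choose $r$ with $c_0\gamma^2\sqrt r\geq4$, and $0<\varepsilon<\min(\delta,\gamma/(4r))$. Lemma~\ref{local} gives a continuous probability measure $\sigma$ on $\Theta_\varepsilon$ with $w(\sigma)\leq\varepsilon$. Write $w(D)=w(\sigma|_D)$, and suppose that no normalized restriction of $\sigma$ has the required property. Then for each $D$ of positive measure there is $F$ with $\int_D\|n_F\theta\|^2\,d\sigma>\gamma w(D)$. Let $D'=\{\theta\in D:\|n_F\theta\|\geq\gamma/2\}$. The set $D\setminus D'$ contributes at most $\gamma w(D)/2$ to this integral, and so
\[
\gamma w(D)\leq\sigma(D')\leq2w(D)/\gamma.
\]
For a null set $D$, take $D'=\emptyset$. Put $D_0=\T$ and $D_{i+1}=D_i\setminus D_i'$. By Lemma~\ref{root},
\[
w(D_i)\geq\frac{c_0}{\sqrt r}\cdot\frac\gamma2\sum_{l=i}^{i+r-1}\sigma(D_l')\geq\frac{c_0\gamma^2\sqrt r}2w(D_{i+r})\geq2w(D_{i+r}).
\]
Hence $\sum_iw(D_i)\leq2r\varepsilon$, and $\sum_i\sigma(D_i')\leq4r\varepsilon/\gamma<1$. Thus $D=\bigcap_iD_i$ has positive measure and $w(D)=0$. Then $n_1\theta=0$ almost everywhere on $D$, contradicting the continuity of $\sigma$.
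\end{proof}

\begin{proposition}\label{tau}
If $(n_j)_{j\in\N}$ is $\IP$-rigid, there is a $\sigma$-finite continuous measure $\tau$ on $\T$ with
\[
\int\|\theta\|^2\,d\tau<\infty,\qquad\sup_F\int\|n_F\theta\|^4\,d\tau<\infty,\qquad\sup_F\int\|n_F\theta\|^2\,d\tau=\infty.
\]
\end{proposition}
\begin{proof}
Let $0<\eta\leq\frac18$ and choose $G$ with $n_G\geq\eta^{-3}$. Take $\sigma$ from Lemma~\ref{moments} with $\gamma=\eta^3$ and $\delta=1/(2n_G)$, and put $w=w(\sigma)>0$. By the Cauchy--Schwarz inequality, $w\leq\eta^3$. Since $\|n_G\theta\|=n_G\|\theta\|$ on $\Theta_\delta$, we have $\int\|\theta\|\,d\sigma\leq\eta^3w$. Choose $F_0$ with $\int\|n_{F_0}\theta\|\,d\sigma\geq w/2$. Replacing $\theta$ by $-\theta$ on part of $\T$, which preserves all these properties, assume that $\langle n_{F_0}\theta\rangle\geq0$ almost everywhere.

Choose an integer $s$ with $\eta\leq sw\leq2\eta$. Let $\theta_1,\dots,\theta_s$ be independent with law $\sigma$, and let $\tau_\eta$ be the law of their sum. The variable $Y_F=\sum_i\langle n_F\theta_i\rangle$ has $|\E Y_F|\leq2\eta$ and variance at most $s\eta^3w\leq2\eta^4$, and $\E Y_{F_0}\geq\eta/2$. Using $\|y\|^4\leq y^2$, we obtain
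\begin{gather*}
\int\|n_F\theta\|^4\,d\tau_\eta\leq8\big((2\eta)^4+2\eta^4\big)=144\eta^4,\\
\Big(\int\|n_{F_0}\theta\|^2\,d\tau_\eta\Big)^{1/2}\geq\frac\eta2-\sqrt2\,\eta^2\geq\frac\eta4,\qquad\int\|\theta\|^2\,d\tau_\eta\leq s\eta^3w\leq2\eta^4.
\end{gather*}
Let $\tau$ be the sum of the measures $\eta^{-3}\tau_\eta$ over $\eta=8^{-k}$, $k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{false}]
Arrange $0,\ell_1,\ell_2$ as $k_1<k_2<k_3$, and put $a=k_3-k_2$, $b=k_2-k_1$, and $D=2(a+b)$. Behrend's construction~\cite{Beh,Ru} gives sets $B_0\subseteq\{0,\dots,N-1\}$ of size $N^{1-o(1)}$ in which the equation $ay_1+by_3=(a+b)y_2$ has only constant solutions. Let $B\subseteq\T$ be the union of the intervals $\frac1{DN}[s,s+\frac1D)$ with $s\in B_0$, so that $|B|=N^{-o(1)}$. The points $y+k_it$ satisfy this equation in $\T$. If all three lie in $B\subseteq[0,\frac1D)$, then they satisfy it in $\R$, and it follows that they lie in the same interval. So the continuous function
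\[
\Lambda(t_1,t_2)=\int_\T1_B(y)1_B(y+t_1)1_B(y+t_2)\,dy
\]
satisfies $\int_\T\Lambda(\ell_1t,\ell_2t)\,dt\leq1/N$. Fix $N$ and $\varepsilon>0$ with $1/N\leq|B|^p-4\varepsilon$.

Take $\tau$ from Proposition~\ref{tau}, symmetrized and multiplied by a small constant. Let $(\varphi\circ S^n)_{n\in\Z}$ be the centered real Gaussian process with spectral measure $|1-e(\theta)|^2\,d\tau$, where $S$ is the shift on $\Omega=\R^\Z$. This measure is finite and continuous, so $S$ is ergodic~\cite[Chapter~14]{CFS}. On $\Omega\times\T$, define $T(\omega,y)=(S\omega,y+\varphi(\omega))$; such extensions are studied in~\cite{LLS}. Then $T^n(\omega,y)=(S^n\omega,y+\varphi_n(\omega))$, where the real cocycle $\varphi_n$ is Gaussian and
\begin{gather*}
v(n)^2:=\|\varphi_n\|_2^2=\int|e(n\theta)-1|^2\,d\tau,\\
\|\varphi_{\ell n}-\ell\varphi_n\|_2^2=\int|e(\ell n\theta)-1-\ell(e(n\theta)-1)|^2\,d\tau\leq(2\pi\ell)^4\int\|n\theta\|^4\,d\tau.
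\end{gather*}
The function $v$ is even, subadditive, and unbounded on the $\IP$.

We check that $T$ is ergodic. For $\psi,\psi'$ in the real linear span of the process and $k\neq0$,
\[
\big\langle T^ne(\psi+ky),e(\psi'+ky)\big\rangle=\exp\big(-2\pi^2\|\psi\circ S^n+k\varphi_n-\psi'\|_2^2\big),
\]
and this tends to $0$ as $v(n)\to\infty$. The functions $e(\psi)$ span a dense subspace of $L^2(\Omega)$. So there is no nonzero invariant function in $L^2(\Omega)e(ky)$, and ergodicity follows from that of $S$.

Let $A=\Omega\times B$. Then
\[
\mu(A\cap T^{-\ell_1n}A\cap T^{-\ell_2n}A)=\E\,\Lambda(\varphi_{\ell_1n},\varphi_{\ell_2n}).
\]
If the constant multiplying $\tau$ is small enough, this is within $\varepsilon$ of $\E\,\Lambda(\ell_1\varphi_n,\ell_2\varphi_n)$ for all $n$ in the $\IP$. As $v(n)\to\infty$, the law of $\varphi_n$ modulo $1$ tends to Lebesgue measure. Hence there is $v_0$ such that the intersection has measure at most $\mu(A)^p-2\varepsilon$ for all $n$ in the $\IP$ with $v(n)\geq v_0$.

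By the Jewett--Krieger theorem (see~\cite{Gl}), we can take $T$ to be a uniquely ergodic homeomorphism of a Cantor set. Replace $A$ by a sufficiently close clopen set, so that the last bound holds with $\varepsilon$ in place of $2\varepsilon$. Fix a point $x$ and let $E=\{m:T^mx\in A\}$. By unique ergodicity, $d^*(\bigcap_i(E-m_i))=\mu(\bigcap_iT^{-m_i}A)$ for all finite families of integers $m_i$. So $v<v_0$ on the set in the statement. By subadditivity, $v$ is bounded on any finite union of its translates, and such a union cannot contain the $\IP$.
\end{proof}

\section{Proof of Lemma~\ref{root}}\label{sec:root}
We first replace a Gaussian vector by a bounded one. The statement is close to Maurey's factorization theorem~\cite{Ma}, and the truncation is familiar from proofs of Grothendieck's inequality.

\begin{lemma}\label{round}
There is an absolute constant $A$ with the following property. For every centered Gaussian vector $g\in\R^N$ with all $\E g_j^2\leq1$, there is a random vector $t\in[-1,1]^N$ such that, for every $\xi\in\R^N$,
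\[
\mathbb P\Big(|\xi\cdot t|\geq\frac{\|\xi\cdot g\|_2}{4A}\Big)\geq\frac18.
\]
\end{lemma}
\begin{proof}
Choose $A\geq1$ with $400\,\E(\zeta^21_{|\zeta|>A})\leq1$ for a standard normal variable $\zeta$. Define independent centered Gaussian vectors $g^{(0)}=g,g^{(1)},\dots$ as follows. Obtain $u^{(m)}$ from $g^{(m)}$ by replacing each coordinate of modulus greater than $A$ by $0$, and give $g^{(m+1)}$ the covariance of $20(g^{(m)}-u^{(m)})$. By induction, all coordinates have variance at most $1$. Put $t=\frac1{2A}\sum_{m\geq0}2^{-m}u^{(m)}$.

Fix $\xi$, let $v_m=\|\xi\cdot g^{(m)}\|_2$, and assume that $v_0>0$. Since $(v_m)$ is bounded, there is a least $m$ with $v_{m+1}\leq2v_m$. For this $m$ we have $v_m\geq2^mv_0$ and $\|\xi\cdot(g^{(m)}-u^{(m)})\|_2\leq v_m/10$. By Chebyshev's inequality,
\[
\mathbb P(|\xi\cdot u^{(m)}|\geq v_m/2)\geq\mathbb P(|\zeta|\geq1)-\tfrac1{25}\geq\tfrac14.
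\]
The sum of the other terms of $\xi\cdot t$ is symmetric and independent of this one. So with conditional probability at least $\frac12$, adding it does not decrease the modulus.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{root}]
Suppose that all $F_i\subseteq[1,N]$. Take $t$ from Lemma~\ref{round} for $g=r^{-1/2}\sum_i\zeta_i1_{F_i}$, where the $\zeta_i$ are independent standard normal variables. Let $s$ be uniform in $[-1,1]$ and independent of $t$. Let $G$ be a uniformly random subset of $[1,N]$. Given $s$ and $t$, let $G'$ contain each $j\leq N$ independently with probability $(1+st_j)/2$.

Fix $\theta$, put $\xi_j=\langle n_j\theta\rangle$, and write $|\xi|$ for the Euclidean norm of $(\xi_j)_{j\leq N}$. Put $y=r^{-1/2}\max_i\|n_{F_i}\theta\|$, so that $y\leq\|\xi\cdot g\|_2$. It suffices to show that $\E\|n_G\theta\|+\E\|n_{G'}\theta\|\geq2c_0y$, and we can assume that $\xi\neq0$.

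Let $q=\max(1,\lfloor1/(2|\xi|)\rfloor)$. Then $|q\xi_j|\leq\frac12$ and $q|\xi|\geq\frac14$, and so $|\E\,e(qn_G\theta)|\leq\exp(-4q^2|\xi|^2)\leq\exp(-\frac14)$. Hence
\begin{equation}\label{first}
\E\|n_G\theta\|\geq\frac{1-\exp(-1/4)}{2\pi q}\geq\frac{\min(|\xi|,1)}{30}.
\end{equation}
Given $s$ and $t$, the sum $\sum_{j\in G'}\xi_j$ has mean $\frac12\sum_j\xi_j+\frac s2\,\xi\cdot t$ and variance at most $|\xi|^2$. As $s$ varies, this mean sweeps out an interval of length $|\xi\cdot t|$. The average of $\|\cdot\|$ over an interval of length $l$ is at least $\min(l,1)/8$. So by Lemma~\ref{round},
\begin{equation}\label{second}
\E\|n_{G'}\theta\|\geq\frac y{256A}-|\xi|.
\end{equation}
Use~\eqref{first} if $|\xi|\geq y/(512A)$, and~\eqref{second} otherwise.
\end{proof}

\end{document}
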